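\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Many-body relativistic Schr\"odinger operators]{Unique continuation and its failure for many-body relativistic Schr\"odinger operators}
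\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study eigenfunctions of the relativistic $N$-body Schr\"odinger operator with Coulomb repulsion. For scaling-critical external potentials, we prove strong unique continuation for the one-particle density and describe the local asymptotics away from the poles. For atoms and molecules, the eigenfunction itself is real analytic off the collisions, and hence nonzero almost everywhere. In contrast, the ground state of non-interacting fermions in a square well can vanish on an open set.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$, $m\ge0$, $\alpha\ge0$, and let $T=\sqrt{-\Delta+m^2}$ on $\R^3$. This paper is concerned with unique continuation for the operator
\begin{equation}\label{eq:H}
H:=\sum_{j=1}^N\big(T_j+v(x_j)\big)+W,\qquad W=\sum_{i<j}\frac{\alpha}{|x_i-x_j|},
\end{equation}
on $\R^{3N}$, where $T_j$ acts on $x_j\in\R^3$. The potential $v$ is real and measurable. We always assume that, for a finite set $\cS\subset\R^3$ and some $\e,C>0$,
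\begin{gather}
|v(x)|\le v_0(x)+C\sum_{b\in\cS}\frac1{|x-b|},\qquad v_0\in L^3(\R^3)+L^\infty(\R^3),\label{eq:v1}\\
T+v\ge\e T-C\quad\text{in the sense of quadratic forms.}\label{eq:v2}
\end{gather}

The space $L^3$, the poles of $v$ and the interaction $W$ are all critical, because they scale like $|D|=\sqrt{-\Delta}$. Physically, \eqref{eq:H} is the Chandrasekhar Hamiltonian of $N$ electrons, and $v=-\sum_{b\in\cS}Z_b/|x-b|$ describes an atom or a molecule. By the Kato--Herbst inequality \cite{He} and the Sobolev inequality,
\begin{equation}\label{eq:kato}
\int_{\R^3}\frac{|\varphi|^2}{|x|}\,dx\le\frac\pi2\la|D|\varphi,\varphi\ra,\qquad \|\varphi\|_{L^3}^2\le C\la|D|\varphi,\varphi\ra ,
\end{equation}
our assumptions hold for this potential when all $Z_b<2/\pi$. They still hold after adding any real function in $L^3+L^\infty$.

By \eqref{eq:kato}, $H$ maps $H^{1/2}(\R^{3N})$ into its dual. By an \emph{eigenfunction} we mean a nonzero $\Psi\in H^{1/2}(\R^{3N})$ with $H\Psi=E\Psi$ for some $E\in\R$. The eigenvalue may be embedded, and no permutation symmetry is required. Let $\cH=L^2(\R^{3(N-1)})$, with $\cH=\C$ if $N=1$. Freezing one variable at a time, we set
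\[
u_j(x)=\Psi|_{x_j=x}\in\cH,\qquad u=(u_1,\dots,u_N),\qquad \rho(x)=|u(x)|^2_{\cH^N}.
\]
Thus $\rho$ is the one-particle density of $\Psi$.

For $N=1$ the subject is well developed. Fall and Felli \cite{FF1,FF2} used a monotonicity formula for the Caffarelli--Silvestre extension \cite{CS} to find the asymptotics of solutions, and deduced unique continuation from points and from sets of positive measure. For $m=0$, rough potentials were treated in \cite{Ru,GRSU}, and Prasad \cite{Pr} recently reached the critical Lebesgue class, in analogy with the theorem of Jerison and Kenig \cite{JK}. For non-relativistic $N$-body operators, strong unique continuation under assumptions independent of $N$ is due to Garrigue \cite{Ga}.

These methods do not apply directly to \eqref{eq:H} when $N\ge2$. The sum $\sum T_j$ is not local, and it also lacks the antilocality of $T$: if $\Psi$ is supported in $B_1\times B_1$, then $\Psi$ and $(T_1+T_2)\Psi$ both vanish on $\{|x_1|,|x_2|>1\}$. Our main result is the following.

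\begin{Theorem}\label{t:main}
Let $\Psi$ be an eigenfunction of $H$ and let $a\in\R^3$.
\begin{enumerate}
\item[(i)] The density does not vanish to infinite order at $a$, even if $a\in\cS$. That is, there is $n$ such that $\limsup_{r\to0}r^{-n}\int_{B_r(a)}\rho=\infty$.
\item[(ii)] If $a\notin\cS$, there are an integer $k\ge0$ and homogeneous polynomials $P_r$ of degree $k$, with coefficients in $\cH^N$, such that
\[
\int_{B_r}|u(a+x)-P_r(x)|^2\,dx=o\Big(\int_{B_r(a)}\rho\Big)\quad\text{as }r\to0 .
\]
In particular $\int_{B_{2r}(a)}\rho\big/\int_{B_r(a)}\rho\to2^{2k+3}$.
\end{enumerate}
\end{Theorem}

There is no restriction on $N$ or on the size of $\alpha$. The theorem gives unique continuation from sets of positive measure in the following form.

\begin{Corollary}\label{c:meas}
If $\Psi$ is an eigenfunction, then $\rho>0$ a.e. More generally, if $f:\R^3\to\R$ is measurable and $\big(\sum_jf(x_j)\big)\Psi=0$ a.e., then $f=0$ a.e.
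\end{Corollary}

We next ask whether $\Psi$ itself has unique continuation in $\R^{3N}$. For atoms and molecules it does.

\begin{Theorem}\label{t:anal}
Let $\Psi$ be an eigenfunction and let $v$ be real analytic in an open set $\Omega\subset\R^3$. Then $\rho$ is real analytic in $\Omega$, and $\Psi$ is real analytic in $\{x\in\Omega^N:x_i\ne x_j\text{ for }i\ne j\}$.

In particular, for $v=-\sum Z_b/|x-b|$ with $Z_b<2/\pi$, an eigenfunction cannot vanish on a set of positive measure, nor to infinite order at a point where the Coulomb potentials are regular.
\end{Theorem}

For these systems, Fournais and S{\o}rensen \cite{FS} proved that $\rho$ is $C^\infty$ away from the nuclei. Analyticity was known in the Hartree--Fock approximation \cite{DFSS} and for non-relativistic densities \cite{FHHS,Jec}. Without analyticity of $v$, unique continuation for $\Psi$ is false, unlike in the one-body and the non-relativistic theories.

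\begin{Theorem}\label{t:well}
Let $m\ge0$ and $\alpha=0$. There are $\lambda>0$ and $N\ge2$ such that, for $v=-\lambda\mathbf 1_{B_1}$, the restriction of $H$ to antisymmetric functions has a nondegenerate ground state which vanishes on the open set $\{|x_j|>1\text{ for all }j\}$.
\end{Theorem}

Hence $\rho$ cannot be replaced by $\Psi$ in Theorem \ref{t:main}. The usual proof of the Hohenberg--Kohn theorem \cite{HK,Li,Ga} needs $\Psi\ne0$ a.e. Corollary \ref{c:meas} is a sufficient substitute, and it covers the whole space $L^3+L^\infty$, which plays the role of Lieb's class $L^{3/2}+L^\infty$. In the non-relativistic case, an approach through the density was proposed by Lammert \cite{La}.

\begin{Corollary}\label{c:HK}
Let $v_1,v_2$ satisfy \eqref{eq:v1} and \eqref{eq:v2}. If the corresponding operators have normalized fermionic ground states with the same density, then $v_1-v_2$ is constant.
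\end{Corollary}

\begin{Remark}
Spin can be included by applying Theorem \ref{t:main}(i), Theorem \ref{t:anal} and Proposition \ref{p:poly} to each component; the other arguments are unchanged. We do not determine the leading term at points of $\cS$. We also do not know whether an eigenfunction can vanish on an open set when $\alpha>0$ and $v$ is not analytic.
\end{Remark}

To prove Theorem \ref{t:main}(i), we write the equation as $Tu_1+A(x)u_1+Vu_1=0$, where the unbounded operator $A(x)$ contains all the other particles. We prove strong unique continuation for every measurable, uniformly coercive and bounded family of forms $A(x)$, see Theorem \ref{t:abs}. The corresponding statement for $-\Delta$ is false by Miller's example \cite{Mi}. It holds here because $|D|$, conjugated by a large power of $|x|$, is almost accretive when the power is close to an integer. For part (ii) we must show that, at small scales, it is unlikely that a second particle lies near the first. This follows from a Liouville type theorem.

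Section \ref{s:pre} contains preliminary inequalities and a lemma on changes of variables. The Carleman estimate is proved in Section \ref{s:carl} and applied in Section \ref{s:ext}. Section \ref{s:blow} contains the blow-up analysis and the proofs of Theorem \ref{t:main} and its corollaries. Theorems \ref{t:anal} and \ref{t:well} are proved in Section \ref{s:wave}. The appendix studies the Dirichlet-to-Neumann map of the half-sphere.

\section{Hardy type inequalities and distorted forms}\label{s:pre}

Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$. Besides \eqref{eq:kato} we use
\begin{equation}\label{eq:hardy}
\big\||x|^{-1}\varphi\big\|_{L^2(\R^3)}+\|\varphi\|_{L^6(\R^3)}\le C\|\nabla\varphi\|_{L^2(\R^3)} .
\end{equation}
An inequality that bounds an $L^p$ norm, $p\ge2$, by a Hilbert norm extends to functions with values in a Hilbert space: expand in an orthonormal basis and use Minkowski's inequality. Norms without subscript are $L^2$ norms or operator norms. The symbol of $T$ is $1$-Lipschitz, so Young's inequality on the Fourier side gives
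\begin{equation}\label{eq:comm}
\|[T,\chi_R]\|\le C/R\quad\text{uniformly in }m\ge0 .
\end{equation}
Adding a constant to $v$, we may assume that, as forms,
\begin{equation}\label{eq:norm}
c(|D|+1)\le h:=T+v\le C(|D|+1).
\end{equation}

Let $k_m(r)=m^2K_2(mr)/(2\pi^2r^2)$, where $K_2$ is the modified Bessel function, and let $k_0(r)=\pi^{-2}r^{-4}$. We recall from \cite[7.11, 7.12]{LL} that $e^{-tT}$ is the convolution with $t\,k_m(\sqrt{t^2+|x|^2})$ and that
\begin{equation}\label{eq:form}
\la T\varphi,\varphi\ra=m\|\varphi\|^2+\frac12\iint k_m(|x-y|)\,|\varphi(x)-\varphi(y)|^2\,dx\,dy .
\end{equation}
The function $k_m$ is holomorphic in the sector $|\arg r|<\pi/4$, where $|k_m(r)|\le C|r|^{-4}$.

The next lemma adapts Hunziker's distortion \cite{Hu}, which was applied to non-relativistic densities by Jecko \cite{Jec}. For $M\ge1$ and $\lambda\ge0$, let $Q=\sum_{j=1}^MT_j+W+\lambda$ on $\R^{3M}$. Let $\cE$ be the completion of $C_c^\infty(\R^{3M})$ in the norm $\la Q\psi,\psi\ra^{1/2}$; it is a space of functions by \eqref{eq:kato}. Given $X_1,\dots,X_l\in C_c^\infty(\R^3;\R^3)$ with $|\nabla X_i|\le L$, we put, for small $t\in\R^l$,
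\[
\phi_t(x)=x+\sum_it_iX_i(x),\qquad \cU_t\psi=\psi\big(\phi_t(x_1),\dots,\phi_t(x_M)\big),\qquad J_t=\prod_{j=1}^M\det D\phi_t(x_j).
\]

\begin{Lemma}\label{l:dist}
There are $t_0,C>0$, depending only on $M,l,L$, and a holomorphic family of isomorphisms $Q_t:\cE\to\cE'$, defined for $t\in\C^l$ with $|t|<t_0$, such that $\|Q_t\|+\|Q_t^{-1}\|\le C$ and
\[
Q_t\,\cU_t=J_t\,\cU_t\,Q\quad\text{for real }t .
\]
\end{Lemma}

\begin{proof}
For real $t$ put $\la Q_t\psi,\psi'\ra=\la Q\,\cU_t^{-1}\psi,\cU_t^{-1}\psi'\ra$. Let $x^{j,y}$ be the point $x$ with $x_j$ replaced by $y$. By \eqref{eq:form},
\begin{align*}
\la Q_t\psi,\psi\ra={}&\frac12\sum_j\iint k_m\big(|\phi_t(x_j)-\phi_t(y)|\big)\,|\psi(x)-\psi(x^{j,y})|^2J_t(x)\det D\phi_t(y)\,dy\,dx\\
&+\int\Big(Mm+\lambda+\sum_{i<j}\frac\alpha{|\phi_t(x_i)-\phi_t(x_j)|}\Big)|\psi|^2J_t\,dx .
\end{align*}
The Jacobians and the quotient $|\phi_t(x)-\phi_t(y)|^2/|x-y|^2$ are polynomials in $t$. They equal $1+O(|t|)$ for complex $t$, uniformly in $x,y$. So all the coefficients extend holomorphically, and they are bounded by a constant times the corresponding coefficients in the form of $\sum|D_j|+Mm+\lambda+W\le2Q$. Hence $Q_t$ is holomorphic and uniformly bounded. Since $Q_0=Q$ is an isometry onto $\cE'$, Cauchy's estimate and a Neumann series give the claim on $Q_t^{-1}$.
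\end{proof}

\section{A Carleman type estimate}\label{s:carl}

In this section and the next, $\cV\subset\cH\subset\cV'$ is any triple of separable Hilbert spaces with dense continuous embeddings. Moreover $A(x):\cV\to\cV'$, $x\in\R^3$, is a weakly measurable family of operators with
\begin{equation}\label{eq:A}
\Re\la A(x)e,e\ra\ge\|e\|_\cV^2,\qquad \|A(x)e\|_{\cV'}\le C_A\|e\|_\cV .
\end{equation}
Let $\Lambda=1-\Delta_{\Sp^3}$ on the half-sphere $\Sp^3_+$ with Neumann conditions. Its eigenvalues are $1,4,9,\dots$ Put $\mathsf R(\nu)=(\Lambda-\nu^2)^{-1}$, and let $\gamma$ be the trace on $\Sp^2=\partial\Sp^3_+$. We take $\tau=k+\theta$, with $k\ge1$ an integer and $0<\theta\le1/4$, and define
\[
\mu_b(\xi)=\big(1+(b-\tau)^2+\xi^2\big)^{1/4}\big((b+\tau)^2+\xi^2\big)^{1/4},\qquad b=1,2,\dots
\]
The following lemma is proved in the appendix. The decisive point is (ii).

\begin{Lemma}\label{l:dtn}
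For $\nu\notin\mathbb Z$, the operator $\gamma\mathsf R(\nu)\gamma^*$ acts on spherical harmonics of degree $b-1$ as multiplication by a nonzero number $1/d_b(\nu)$. There is an absolute constant $C_0$ such that:
\begin{enumerate}
\item[(i)] $C_0^{-1}\theta\,\mu_b(\xi)\le|d_b(\tau+i\xi)|\le C_0\theta^{-1}\mu_b(\xi)$ for $\xi\in\R$;
\item[(ii)] $\Re d_b(\tau+i\xi)\ge-C_0\theta\,\mu_b(\xi)$ for $\xi\in\R$;
\item[(iii)] $\mu_b(\xi)/d_b(\tau+i\xi)$ is holomorphic and bounded on the strip $-\frac12\le\Im\xi\le0$, and its modulus is at most $C_0$ on the line $\Im\xi=-\frac12$.
\end{enumerate}
\end{Lemma}

On $\Sigma=\R_\sigma\times\Sp^2$, let $\mu$ and $d$ be the multipliers $\mu_b(\xi)$ and $d_b(\tau+i\xi)$, where $\xi$ is the Fourier variable dual to $\sigma$. The use of bounds for spherical harmonics in the next lemma follows Jerison \cite{Jer}.

\begin{Lemma}\label{l:emb}
With constants independent of $k$ and of $\xi\in\R$,
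\begin{gather}
\|\mathsf R(\tau+i\xi)\|+\|\mathsf R(\tau+i\xi)\gamma^*\mu(\xi)^{1/2}\|+\|\mu(\xi)^{1/2}\gamma\mathsf R(\tau+i\xi)\|\le C_\theta,\label{eq:res}\\
\|y\|_{L^3(\Sigma)}+\tau^{1/4}\|y\|_{L^2(\Sigma)}\le C\|\mu^{1/2}y\|_{L^2(\Sigma)}.\label{eq:emb}
\end{gather}
The operator norms in \eqref{eq:res} are taken between $L^2$ spaces.
\end{Lemma}

\begin{proof}
Let $\nu=\tau+i\xi$ and $\nu'=\tau+i\max(1,|\xi|)$. For integers $j\ge1$ we have $|j^2-\nu^2|\ge c\theta|j^2-\nu'^2|\ge c\theta$. This bounds the first term in \eqref{eq:res}, and it lets us replace $\nu$ by $\nu'$ in the second. Let $Y$ be a spherical harmonic of degree $b-1$ and $w=\mathsf R(\nu')\gamma^*Y$. Testing the equation of $w$ with $w$ and taking imaginary parts, we get
\[
2\tau\|w\|^2\le\|Y\|^2/|d_b(\nu')|\le C_\theta\|Y\|^2/\mu_b(\xi).
\]
Different degrees give orthogonal functions $w$, so the second term is bounded. The third follows by taking adjoints.

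The $L^2$ part of \eqref{eq:emb} holds because $\mu\ge\tau^{1/2}$. By interpolation with the identity of $L^2$, the $L^3$ part follows from $\|y\|_{L^6}\le C\|\mu y\|$, which we now prove. Write $y=\sum y_b$ according to the degree. For $b>2\tau$, $\mu_b(\xi)$ is comparable to $(b^2+\xi^2)^{1/2}$, so the sum of these terms is controlled by the embedding $H^1(\Sigma)\subset L^6(\Sigma)$.

For $b\le2\tau$ put $\beta_b=(1+(b-\tau)^2)^{1/2}$. We use Sogge's bound $\|Y\|_{L^6(\Sp^2)}\le Cb^{1/6}\|Y\|$ for harmonics of degree $b-1$ \cite{So}, and then the rescaled embedding $H^{1/2}(\R)\subset L^6(\R)$:
\[
\|y_b\|_{L^6}\le Cb^{1/6}\beta_b^{-1/6}\big\|(\beta_b^2-\partial_\sigma^2)^{1/4}y_b\big\|\le C\tau^{-1/3}\beta_b^{-1/6}\|\mu y_b\| .
\]
Since $\sum_{b\le2\tau}\tau^{-2/3}\beta_b^{-1/3}\le C$, the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\begin{Proposition}\label{p:carl}
There are $\theta\in(0,1/4]$ and $C>0$, depending only on $C_A$, such that the following holds for all $\tau=k+\theta$. Let $w\in H^1(\R\times\Sp^3_+;\cH)$ vanish for large $|\sigma|$, have trace $y\in L^2(\Sigma;\cV)$, and weakly solve
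\[
\begin{cases}
\big(1-\Delta_{\Sp^3}-(\partial_\sigma+\tau)^2\big)w=F,&\text{in }\R\times\Sp^3_+,\\
\partial_nw+e^\sigma A(e^\sigma\vartheta)y=g_1+g_2,&\text{for }(\sigma,\vartheta)\in\Sigma,
\end{cases}
\]
where $\partial_n$ is the outer normal derivative. Then, in $\cH$-valued norms,
\begin{equation}\label{eq:carl}
\|w\|+\|y\|_{L^3}+\tau^{1/4}\|y\|\le C\big(\|F\|+\|g_1\|_{L^{3/2}}+\tau^{-1/4}\|g_2\|\big).
\end{equation}
\end{Proposition}

\begin{proof}
Put $p=e^\sigma Ay$, $g=g_1+g_2$ and $\mathsf R=\mathsf R(\tau+i\xi)$. We pair the equation with vectors of $\cV$ and take the Fourier transform in $\sigma$. This gives $\hat w=\mathsf R\hat F+\mathsf R\gamma^*(\hat g-\hat p)$. Taking traces,
\begin{equation}\label{eq:bdry}
d\hat y+\hat p=\hat f,\qquad\text{where }\hat f:=\hat g+d\,\gamma\mathsf R\hat F .
\end{equation}
Consider the finite quantities
\[
X=\|\mu^{1/2}y\|,\qquad Y=\|\mu^{-1/2}f\|,\qquad Z=\|e^{\sigma/2}y\|_{L^2(\Sigma;\cV)} .
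\]
By Lemma \ref{l:dtn}(i), \eqref{eq:res} and the dual of \eqref{eq:emb}, $Y$ is at most $C_\theta$ times the bracket in \eqref{eq:carl}.

We first pair \eqref{eq:bdry} with $\hat y$ and take real parts. By \eqref{eq:A} and Lemma \ref{l:dtn}(ii),
\begin{equation}\label{eq:Z}
Z^2\le XY+C_0\theta X^2 .
\end{equation}
Next we multiply \eqref{eq:bdry} by $\mu/d$ and pair it with $\hat y$. This yields
\[
X^2\le C_0\theta^{-1}XY+\Big|\sum_b\int_\R\frac{\mu_b(\xi)}{d_b(\tau+i\xi)}\big\la\hat p_b(\xi),\hat y_b(\bar\xi)\big\ra\,d\xi\Big| .
\]
The functions $p\in L^2(\Sigma;\cV')$ and $y\in L^2(\Sigma;\cV)$ have compact support. By Lemma \ref{l:dtn}(iii) we can therefore move the line of integration to $\Im\xi=-\frac12$. On that line, $\hat p(\xi)$ and $\hat y(\bar\xi)$ are the Fourier transforms of $e^{-\sigma/2}p$ and $e^{\sigma/2}y$. Since $\|e^{-\sigma/2}p\|_{L^2(\Sigma;\cV')}\le C_AZ$, we obtain
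\[
X^2\le C_0\theta^{-1}XY+C_0C_AZ^2 .
\]
Choose $\theta$ with $C_0^2C_A\theta\le1/2$. Inserting \eqref{eq:Z}, we get $X\le CY$, and \eqref{eq:emb} gives the bounds for $y$. Finally $\hat g-\hat p=d\hat y-d\,\gamma\mathsf R\hat F$, so $\|w\|\le C(X+\|F\|)$ by Lemma \ref{l:dtn}(i) and \eqref{eq:res}.
\end{proof}

\section{Strong unique continuation for the extended problem}\label{s:ext}

We write $O(r^\infty)$ for a quantity which is $O(r^n)$ as $r\to0$ for every $n$. Half-balls in $\R^4_+=\{z=(t,x):t>0\}$ are denoted by $B_r^+$.

\begin{Theorem}\label{t:abs}
Let $A$ satisfy \eqref{eq:A}, and let $V$ be a scalar function with $|V|\le V_0+C/|x|$ in $B_{r_0}$, where $V_0\in L^3(B_{r_0})$. Let $u\in H^{1/2}(\R^3;\cH)\cap L^2(B_{r_0};\cV)$ be a weak solution of
\[
Tu+A(x)u+Vu=0\quad\text{in }B_{r_0}.
\]
If $\|u\|_{L^2(B_r;\cH)}=O(r^\infty)$, then $u=0$ in $\R^3$.
\end{Theorem}

\begin{proof}
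Let $U(t,\cdot)=e^{-tT}u$ be the extension of $u$, as in \cite{CS,FF2}. It solves $-\Delta U+m^2U=0$ with $-\partial_tU|_{t=0}=Tu$. Hence
\begin{equation}\label{eq:weak}
\int_{\R^4_+}\big(\la\nabla U,\nabla\Phi\ra+m^2\la U,\Phi\ra\big)\,dz+\int_{\R^3}\big\la(A+V)u,\Phi(0,\cdot)\big\ra\,dx=0
\end{equation}
for all $\Phi\in H^1(\R^4_+;\cH)$ supported in $\{|z|<r_0\}$ with trace in $L^2(\R^3;\cV)$. Take $\Phi=\eta^2U$, where $\eta$ is a cut-off at scale $r$. The term with $V_0$ is at most $C\|V_0\|_{L^3(B_{2r})}\|\nabla(\eta U)\|^2$ by the trace Sobolev inequality, and it can be absorbed for small $r$. The term with $C/|x|$ is $O(r^\infty)$. Therefore
\begin{equation}\label{eq:cacc}
\int_{B_r^+}|\nabla U|^2+\int_{B_r}\|u\|_\cV^2\le\frac C{r^2}\int_{B_{2r}^+}|U|^2+O(r^\infty).
\end{equation}

\emph{Step 1: $\|U\|_{H^1(B_r^+)}=O(r^\infty)$.} As in \cite{Ru}, we exclude a finite vanishing order by a blow-up. The kernel $P(z)=t\,k_m(|z|)$ is odd in $t$ and satisfies $|\partial^\beta P(z)|\le C_\beta|z|^{-3-|\beta|}$. The integrals
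\[
c_\beta=\frac1{\beta!}\int\partial^\beta P(0,-y)\,u(y)\,dy
\]
converge, since $u$ vanishes to infinite order. The part of $u$ in $B_{2r}$ contributes $O(r^\infty)$ to $c_\beta$. It also contributes $O(r^\infty)$ to $\|U\|_{L^2(B_r^+)}$, because $e^{-tT}$ is a contraction. For $|y|>2r$ we expand $P(t,x-y)$ at $z=0$ by Taylor's formula. Thus, for every $k$,
\[
\Big\|U-\sum_{|\beta|\le k}c_\beta z^\beta\Big\|_{L^2(B_r^+)}=O(r^{k+3}).
\]
Suppose that the series $\sum c_\beta z^\beta$ is nonzero. Let $U_k$ be its homogeneous part of lowest degree $k$; it is odd in $t$. By \eqref{eq:cacc}, $r^{-k}U(r\,\cdot)\rightharpoonup U_k$ in $H^1(B_1^+;\cH)$ and $\|u\|_{L^2(B_r;\cV)}=O(r^{k+1})$.

In \eqref{eq:weak} take $\Phi=\varphi(z/r)e$, with $e\in\cV$ and $\varphi\in C_c^\infty(\{|z|<1\})$, and divide by $r^{k+2}$. The terms with $m^2$, $A$ and $V$ are then $O(r^2)$, $O(r^{1/2})$ and $O(r^\infty)$; for the last one we use $V\in L^2(B_{r_0})$. So $U_k$ is harmonic and $\partial_tU_k=0$ on $\{t=0\}$. As $U_k$ also vanishes there, $U_k=0$, a contradiction. Hence all $c_\beta$ vanish, and the claim follows from \eqref{eq:cacc}.

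\emph{Step 2.} For $\sigma<\log r_0$, the function $\widetilde U(\sigma,\vartheta)=e^\sigma U(e^\sigma\vartheta)$ satisfies
\[
(1-\Delta_{\Sp^3}-\partial_\sigma^2)\widetilde U=-m^2e^{2\sigma}\widetilde U,\qquad \partial_n\widetilde U+e^\sigma(A+V)\widetilde U=0\ \text{ on }\Sigma .
\]
Let $\sigma_1<\sigma_0<\log r_0-1$. Let $\zeta(\sigma)$ be a cut-off equal to $1$ on $[\sigma_1,\sigma_0]$ and supported in $[\sigma_1-1,\sigma_0+1]$, with uniformly bounded derivatives. We apply Proposition \ref{p:carl} to $w=e^{-\tau(\sigma-\sigma_0)}\zeta\widetilde U$. Here
\[
F=-m^2e^{2\sigma}w-e^{-\tau(\sigma-\sigma_0)}[\partial_\sigma^2,\zeta]\widetilde U,\qquad |g_1|\le e^\sigma V_0|y|,\qquad |g_2|\le C|y| .
\]
By H\"older's inequality, $\|g_1\|_{L^{3/2}}\le\|V_0\|_{L^3(|x|<e^{\sigma_0+1})}\|y\|_{L^3}$. We fix $\sigma_0$ so negative that $g_1$ and the mass term can be absorbed. For large $\tau$, $g_2$ can be absorbed as well.

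Now let $\sigma_1\to-\infty$. By Step 1, the part of the commutator near $\sigma_1$ tends to zero. We are left with
\[
\|e^{-\tau(\sigma-\sigma_0)}\widetilde U\|_{L^2(\sigma<\sigma_0)}\le C\|\widetilde U\|_{H^1(\sigma_0<\sigma<\sigma_0+1)} .
\]
Letting $\tau\to\infty$, we see that $U$ vanishes on a half-ball. Since $U$ is real analytic in $\R^4_+$, it vanishes identically, and so does $u$.
\end{proof}

\section{The blow-up argument}\label{s:blow}

\subsection{A Liouville type theorem}
In the next proof we differentiate along simultaneous translations of all particles, which leave $W$ unchanged. This device was used in \cite{FHHS,FS} to prove regularity of densities.

\begin{Proposition}\label{p:liou}
Let $M\ge2$, $\lambda\ge0$ and $Q=\sum_{j=1}^M|D_j|+W+\lambda$. Let $\Phi\in H^{1/2}_{\rm loc}(\R^{3M})$ satisfy, for some $C,p>0$,
\begin{equation}\label{eq:slab}
\|\Phi\|_{L^2(|x_j|<R)}\le CR^p\quad\text{for all }R\ge1\text{ and all }j .
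\end{equation}
If $\la\Phi,Q\varphi\ra=0$ for all $\varphi\in C_c^\infty(\R^{3M})$, then $\Phi=0$.
\end{Proposition}

In \eqref{eq:slab} the other variables range over the whole space. The pairing makes sense because $|D_j|\varphi$ has bounded support in $x_i$ for $i\ne j$.

\begin{proof}
Let $\eta_R=\prod_j\chi_R(x_j)$. Testing the equation with $\eta_R\varphi$, we find
\begin{equation}\label{eq:loc}
Q(\eta_R\Phi)=\sum_jG_j\ \text{ in }\cE',\qquad G_j=\big[|D_j|,\chi_R(x_j)\big]\prod_{i\ne j}\chi_R(x_i)\,\Phi .
\end{equation}

\emph{Step 1.} Let $e\in\R^3$ be a unit vector, $\partial=\sum_je\cdot\nabla_j$, and $k>p+1$ an integer. We claim that $\partial^k\Phi=0$. Fix $\varphi\in C_c^\infty((B_S)^M)$ with $S\ge1$, and let $R\ge S$. Constants may depend on $\varphi$ and $k$, but not on $R$.

Put $\delta_j=\min_{i\ne j}|x_i|$. We split $G_j$ into its restriction $G_j^0$ to $\{\delta_j<8S\}$ and its restrictions $G_{j,s}$ to $\{8s\le\delta_j<16s\}$, for $s=S,2S,4S,\dots$ Only $s\le R/4$ occur. Since $\delta_j$ does not depend on $x_j$, \eqref{eq:comm} and \eqref{eq:slab} give
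\[
\|G_j^0\|\le C/R,\qquad\|G_{j,s}\|\le Cs^p/R .
\]
By \eqref{eq:kato}, a function $G$ supported in $\{\delta_j\le16s\}$ satisfies $\|G\|_{\cE'}\le Cs^{1/2}\|G\|$. In particular $|\la Q^{-1}G_j^0,\partial^k\varphi\ra|\le C/R$.

For $G_{j,s}$ we use Lemma \ref{l:dist} with the single field $X=s\chi_se$, whose gradient is bounded independently of $s$. The map $\phi_t$ is the identity outside $B_{2s}$. So $\cU_t$ acts on $G_{j,s}$ only through the variable $x_j$, and only where $x_j\in B_{2s}\subset B_{R/2}$. For $x\in B_{R/2}$ and $f\in L^2(\R^3)$,
\[
[|D|,\chi_R]f(x)=\frac1{\pi^2}\int\frac{(1-\chi_R(y))f(y)}{|x-y|^4}\,dy .
\]
The derivatives of order $l$ of this function have $L^2(B_{R/2})$ norm at most $C_lR^{-1-l}\|f\|$. Hence $t\mapsto J_t\cU_tG_{j,s}$ is smooth with values in $\cE'$, and its derivatives at $t=0$ of order at most $k$ are bounded by $Cs^{p+1/2}/R$. By Lemma \ref{l:dist}, the same bound holds in $\cE$ for the derivatives of
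\[
\cU_tQ^{-1}G_{j,s}=Q_t^{-1}J_t\cU_tG_{j,s}.
\]
On the support of $\varphi$, $\cU_t$ is the translation by $ts(e,\dots,e)$. Therefore $|\la Q^{-1}G_{j,s},\partial^k\varphi\ra|\le Cs^{p+1/2-k}/R$. Summing over $j$ and $s$ in \eqref{eq:loc}, we get $|\la\Phi,\partial^k\varphi\ra|\le C/R$. The claim follows as $R\to\infty$.

\emph{Step 2.} Use the coordinates $x_1$ and $y_j=x_j-x_1$, $j\ge2$. By Step 1, $\Phi$ is a polynomial in $x_1$, and by \eqref{eq:slab} its coefficients lie in $L^2(dy)$. Finite differences in $x_1$ at fixed $y$ preserve the hypotheses and lower the degree. So if $\Phi\ne0$, there is a nonzero solution of the form $\Phi=\Phi_0(y)$ with $\Phi_0\in L^2$. It satisfies \eqref{eq:slab} with $p=3/2$. By \eqref{eq:kato}, \eqref{eq:loc} and \eqref{eq:comm},
\[
cR^3\int_{|y|<R/2}\frac{|\Phi_0|^2}{|y_2|}\,dy\le\la Q(\eta_R\Phi),\eta_R\Phi\ra\le CR^2 .
\]
Letting $R\to\infty$ gives $\Phi_0=0$, a contradiction.
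\end{proof}

\subsection{Approximation by polynomials}
We return to the eigenfunction $\Psi$ and assume that $0\notin\cS$. Fix an integer $K\ge0$ and put
\[
\kappa=K+\tfrac12,\qquad\omega(r)=\|u(r\,\cdot)\|_{L^2(B_1)},\qquad\omega^*(r)=\sup_{R\ge1}R^{-\kappa}\omega(Rr).
\]
Let $\mathcal P_K$ be the space of polynomials of degree at most $K$ with coefficients in $\cH^N$. The aim of this subsection is the following.

\begin{Proposition}\label{p:poly}
$\operatorname{dist}_{L^2(B_1)}\big(u(r\,\cdot),\mathcal P_K\big)=o(\omega^*(r))$ as $r\to0$.
\end{Proposition}

Let $r_n\to0$ and $\Psi_n=r_n^{3(N-1)/2}\Psi(r_n\,\cdot)/\omega^*(r_n)$. With $p=K+2$ we have
\begin{equation}\label{eq:resc}
\|\Psi_n\|_{L^2(|x_j|<R)}\le R^p\ \ (R\ge1),\qquad H^n\Psi_n:=\Big(\sum_j\big(T_j^n+v_n(x_j)\big)+W\Big)\Psi_n=r_nE\Psi_n .
\end{equation}
Here $T^n$ has mass $mr_n$ and $v_n=r_nv(r_n\,\cdot)$. By \eqref{eq:norm}, $T^n+v_n\ge c|D|$. Since $0\notin\cS$, $\|v_n\|_{L^3(B_R)}\to0$ for every $R$.

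For a nonempty set $I\subset\{1,\dots,N\}$ let $\eta_R=\prod_{j\in I}\chi_R(x_j)$. We call $I$ \emph{negligible} if $\|\eta_R\Psi_n\|\to0$ for every $R$. Let $\mathcal K$ be the $L^2$ space of the variables outside $I$, and let $L_n\ge0$ be the self-adjoint operator on $\mathcal K$ formed by the terms of $H^n$ that involve only these variables. If there are none, $\mathcal K=\C$ and $L_n=0$.

The operator $L_n'=r_n\lfloor L_n/r_n\rfloor$ satisfies $0\le L_n-L_n'\le r_n$. It has an orthonormal basis of eigenvectors $e_{n,l}$, with eigenvalues $\lambda_{n,l}\ge0$. Let $W_I$ be the interaction within $I$, and put
\[
f_n=\Big(\sum_{j\in I}T_j^n+W_I+L_n'\Big)\Psi_n .
\]
The components $\Phi_{n,l}$ and $f_{n,l}$ of $\Psi_n$ and $f_n$ along $e_{n,l}$ satisfy the scalar equations
\begin{equation}\label{eq:scal}
\Big(\sum_{j\in I}T_j^n+W_I+\lambda_{n,l}\Big)\Phi_{n,l}=f_{n,l}\quad\text{in }\R^{3|I|}.
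\end{equation}

\begin{Lemma}\label{l:err}
If every set strictly containing $I$ is negligible, then $\eta_Rf_n\to0$ in $H^{-1}(\R^{3|I|};\mathcal K)$ for every $R$.
\end{Lemma}

\begin{proof}
By \eqref{eq:resc},
\[
f_n=\Big(r_nE+L_n'-L_n-\sum_{j\in I}v_n(x_j)-\sum_{j\in I,\,i\notin I}\frac\alpha{|x_i-x_j|}\Big)\Psi_n .
\]
Recall that $\|\eta_R\Psi_n\|\le C_R$. We pair $\eta_Rf_n$ with $\psi$ in the unit ball of $H^1(\R^{3|I|};\mathcal K)$. The operator $r_nE+L_n'-L_n$ contributes $O(r_n)$. By \eqref{eq:hardy} in the variable $x_j$, the term $v_n(x_j)$ contributes at most $C_R\|v_n\|_{L^3(B_{2R})}$. For any $R'>2R$, again by \eqref{eq:hardy}, the term $|x_i-x_j|^{-1}$ contributes at most
\[
C\|\chi_{R'}(x_i)\eta_R\Psi_n\|+C_R/(R'-2R).
\]
We let $n\to\infty$ and then $R'\to\infty$.
\end{proof}

\begin{Lemma}\label{l:clus}
Every $I$ with $|I|\ge2$ is negligible.
\end{Lemma}

\begin{proof}
Otherwise take a maximal non-negligible $I$ with $|I|\ge2$. Along a subsequence, $\|\eta_{R_0}\Psi_n\|\ge c>0$ for some $R_0\in2^{\mathbb N}$. Since $|I|\ge2$, \eqref{eq:comm} and \eqref{eq:resc} give $\|[T_j^n,\eta_R]\Psi_n\|\le CR^{p-1}$. So $\la H^n(\eta_R\Psi_n),\eta_R\Psi_n\ra\le CR^{2p}$ for $R\ge1$. As $H^n\ge c\sum_{j\in I}|D_j|+L_n'$, the numbers
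\[
b_{n,l}(R)=\sum_{j\in I}\|\Phi_{n,l}\|^2_{L^2(|x_j|<R)}+\|\eta_R\Phi_{n,l}\|_{H^{1/2}}^2+\lambda_{n,l}\|\eta_R\Phi_{n,l}\|^2
\]
satisfy $\sum_lb_{n,l}(R)\le CR^{2p}$. By Lemma \ref{l:err}, there are $R_n\to\infty$ and $0<\e_n\to0$ with $\|\eta_{R_n}f_n\|^2_{H^{-1}}\le\e_n$. Thus
\[
\sum_l\Big(\sum_{R\in2^{\mathbb N}}R^{-2p-2}b_{n,l}(R)+\e_n^{-1}\|\eta_{R_n}f_{n,l}\|_{H^{-1}}^2\Big)\le C\le C'\sum_l\|\eta_{R_0}\Phi_{n,l}\|^2 .
\]
For each $n$ we can therefore choose $l$ such that $\eta_{R_0}\Phi_{n,l}\ne0$ and the $l$-th term on the left is at most $C'\|\eta_{R_0}\Phi_{n,l}\|^2$. We divide this component by $\|\eta_{R_0}\Phi_{n,l}\|$.

The chosen eigenvalues $\lambda_{n,l}$ are bounded. Along a subsequence they converge to some $\lambda\ge0$, and the normalized components converge to some $\Phi$, weakly in $H^{1/2}_{\rm loc}$ and in each space $L^2(|x_j|<R)$. The limit satisfies \eqref{eq:slab} with exponent $p+1$, and $\|\eta_{R_0}\Phi\|=1$ by Rellich's theorem.

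The normalized right-hand sides in \eqref{eq:scal} tend to zero as distributions. For $\varphi\in C_c^\infty$ we have $T_j^n\varphi\to|D_j|\varphi$ in $L^2$, with supports in a fixed set $\{|x_i|<R\}$, $i\ne j$. So we can pass to the limit in \eqref{eq:scal}, and $\Phi$ contradicts Proposition \ref{p:liou}.
\end{proof}

It remains to treat a single particle, uniformly in the energy of the others.

\begin{Lemma}\label{l:high}
Let $\delta,\e>0$ and let $k\ge1$ be an integer. There are $R,C$ such that, for all $m\in[0,1]$, $\lambda\ge0$ and $\Phi\in H^{1/2}(\R^3)$,
\[
\|(1-\chi_\delta(D))\Phi\|_{L^2(B_1)}\le\e\big\|(1+|x|)^{-k}\Phi\big\|+C\|\chi_R(T+\lambda)\Phi\|_{H^{-1}} .
\]
\end{Lemma}

\begin{proof}
Put $a(\xi)=\sqrt{|\xi|^2+m^2}+\lambda$ and $b(\xi)=(1-\chi_\delta(\xi))|\xi|^{-2k}/a(\xi)$. For $g\in L^2(B_1)$ with $\|g\|=1$, set
\[
\psi=(-\Delta)^k\big(\chi_{R/2}\,b(D)g\big),\qquad \psi'=a(D)(-\Delta)^k\big((1-\chi_{R/2})b(D)g\big).
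\]
Then $(1-\chi_\delta(D))g=a(D)\psi+\psi'$. The function $\psi$ is supported in $B_R$, and $\|\psi\|_{H^1}\le C$.

The symbols $(1+\lambda)b$ satisfy $|\partial^\beta((1+\lambda)b)|\le C_\beta(1+|\xi|)^{-|\beta|}$ uniformly in $m$ and $\lambda$. So their kernels decay rapidly away from the origin, together with all derivatives. Hence $(1+\lambda)(1-\chi_{R/2})b(D)g\to0$ in the Schwartz space as $R\to\infty$, uniformly in $g,m,\lambda$. Moreover, the derivatives of $a(\xi)|\xi|^{2k}/(1+\lambda)$ of order at most $k$ are bounded by $C(1+|\xi|)^{2k+1}$. By Plancherel's theorem, $\|(1+|x|)^k\psi'\|\le\e$ for large $R$. We conclude by pairing with $\Phi$ and taking the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:poly}]
Take $I=\{j\}$ and view $\Psi_n$ as a function of $x=x_j$ with values in $\cH$. Up to a unitary dilation of $\cH$, it equals $u_j(r_nx)/\omega^*(r_n)$. By Lemma \ref{l:clus}, Lemma \ref{l:err} applies.

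Let $0<\delta<1$. We use Lemma \ref{l:high} with $k=p+1$ for each equation \eqref{eq:scal}, and sum the squares over $l$. Since $\|(1+|x|)^{-p-1}\Psi_n\|\le C$ and $\e$ is arbitrary,
\[
(1-\chi_\delta(D))\Psi_n\to0\quad\text{in }L^2(B_1;\cH).
\]
On the other hand, for $|x|\le1$, \eqref{eq:resc} gives
\[
\big|\nabla^{K+1}\chi_\delta(D)\Psi_n(x)\big|_\cH\le C\delta^{K+4}\int_{\R^3}\frac{|\Psi_n(y)|_\cH}{(1+\delta|y|)^{p+2}}\,dy\le C\delta^{K+4-p-3/2}=C\delta^{1/2}.
\]
By Taylor's formula, $\Psi_n$ lies within $C\delta^{1/2}+o(1)$ of a polynomial of degree at most $K$ in $L^2(B_1;\cH)$. As $\delta$, $j$ and the sequence $r_n$ are arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
We may assume $a=0$.

(i) Let $\cV=H^{1/2}(\R^{3(N-1)})$, normed by the form of $1+\sum_{j\ge2}h_j$. Then $H^{1/2}(\R^{3N})=H^{1/2}(\R^3;\cH)\cap L^2(\R^3;\cV)$. Put
\[
A(x)=1+\sum_{j\ge2}h_j+W(x,\cdot),\qquad V=v-E-1 .
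\]
Condition \eqref{eq:A} follows from $W\ge0$, \eqref{eq:kato} and \eqref{eq:norm}, and $Tu_1+Au_1+Vu_1=0$. If $\int_{B_r}\rho=O(r^\infty)$, Theorem \ref{t:abs} gives $u_1=0$, that is, $\Psi=0$.

(ii) By (i), we can choose $K$ such that $\omega(r)$ is not $O(r^\kappa)$, where $\kappa=K+\frac12$. Put
\[
\omega_n=\omega(2^{-n}),\qquad\omega_n^*=\max_{0\le l\le n}2^{-\kappa(n-l)}\omega_l .
\]
Then $\omega^*(2^{-n})\le C\omega_n^*$, and $\omega_{n+1}^*=\max(\omega_{n+1},2^{-\kappa}\omega_n^*)\le C\omega_n^*$. Let $P^n\in\mathcal P_K$ be the best approximation of $u(2^{-n}\cdot)$ in $L^2(B_1)$. By Proposition \ref{p:poly} the error is $o(\omega_n^*)$, so $P^{n+1}=P^n(\cdot/2)+o(\omega_n^*)$. Let $a_{n,i}$ be the $L^2(B_1)$ norm of the homogeneous part of $P^n$ of degree $i$, and let $a_n=\sum_{i\le K}a_{n,i}$. Then
\begin{equation}\label{eq:rec}
a_{n+1,i}=2^{-i}a_{n,i}+o(\omega_n^*),\qquad\omega_n\le a_n+o(\omega_n^*).
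\end{equation}

If $\omega_{n+1}^*=\omega_{n+1}$, then $a_{n+1}/\omega_{n+1}^*\ge1-o(1)$. This happens for infinitely many $n$, by the choice of $K$. Otherwise $\omega_{n+1}^*=2^{-\kappa}\omega_n^*$, and $a_{n+1}/\omega_{n+1}^*\ge\sqrt2\,a_n/\omega_n^*-o(1)$. By induction, $a_n\ge\omega_n^*/2$ for all large $n$. So the errors in \eqref{eq:rec} are $o(a_n)$.

We finish as in Poincar\'e's theorem on linear recurrences. Let $k$ be the least index such that $s_n=a_{n,k}/a_n$ does not tend to zero. By \eqref{eq:rec},
\[
a_{n+1}\le2^{-k}a_n\Big(\frac{1+s_n}2+o(1)\Big),\qquad\text{hence}\qquad s_{n+1}\ge\frac{2s_n}{1+s_n}-o(1).
\]
The map $s\mapsto2s/(1+s)$ is increasing and exceeds $s$ on $(0,1)$. Since $\limsup s_n>0$, it follows that $s_n\to1$. Thus $u(2^{-n}\cdot)$ is a homogeneous polynomial of degree $k$, up to a relative error $o(1)$ in $L^2(B_1)$. By homogeneity, the relative error is also $o(1)$ on all concentric balls of radius between $1/2$ and $1$. This proves (ii). \qed

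\begin{proof}[Proof of Corollary \ref{c:meas}]
Suppose that $f$ is not a.e. constant. Then some set $F=\{f<c\}$ and its complement both have positive measure. We slide a small cube along a path in $\R^3\setminus\cS$ from a density point of $F$ to a density point of its complement. This gives a closed cube, disjoint from $\cS$, of which $F$ fills exactly one half.

By continuity, any such cube contains a cube of half the side with the same property, because the proportions in its eight dyadic children average to $1/2$. These nested cubes shrink to a point $a\notin\cS$. For all small $r$, both $B_r(a)\cap F$ and $B_r(a)\setminus F$ have measure at least $r^3/128$.

Let $\Pi$ be the orthogonal projection in $\cH^N$ which multiplies the $j$-th component by the indicator of $\{-\sum_{i\ne j}f(x_i)<c\}$. By hypothesis, $\Pi u=0$ a.e. outside $F$, and $(1-\Pi)u=0$ a.e. in $F$. For polynomials of degree at most $k$, the $L^2$ norm on a ball is controlled by the $L^2$ norm on any subset of fixed relative measure. This is the Remez inequality, and it extends componentwise to vector coefficients.

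We apply it to $\Pi P_r$ and to $(1-\Pi)P_r$, with $P_r$ from Theorem \ref{t:main}(ii). We get $\int_{B_r}|P_r|^2=o(\int_{B_r(a)}\rho)$. Hence $\int_{B_r(a)}\rho=0$ for small $r$, contrary to Theorem \ref{t:main}(i). So $f$ is constant, and the constant is zero because $\Psi\ne0$. The choice $f=\mathbf 1_{\{\rho=0\}}$ shows that $\rho>0$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:HK}]
Let $\Psi_i$ be the ground states and $E_i$ their energies. As in \cite{HK}, the variational principle gives $E_1\le E_2+\int(v_1-v_2)\rho$, together with the same inequality with the indices exchanged. So both are equalities, and $\Psi_2$ is a ground state of both operators. Subtracting the two equations gives $\sum_jf(x_j)\Psi_2=0$ with $f=v_1-v_2-(E_1-E_2)/N$. By Corollary \ref{c:meas}, $f=0$.
\end{proof}

\section{Unique continuation for the wave function}\label{s:wave}

\subsection{Proof of Theorem \ref{t:anal}}
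Let $X_1,\dots,X_l\in C_c^\infty(\Omega;\R^3)$. We claim that $\Psi_t=\cU_t\Psi$ is real analytic near $t=0$ with values in $H^{1/2}$.

Take $Q_t$ from Lemma \ref{l:dist} with $M=N$ and $\lambda=1$, so that $\cE=H^{1/2}$. Put
\[
H_t=Q_t+J_t\sum_jv(\phi_t(x_j)).
\]
Since $v$ is analytic near the supports of the $X_i$, the function $v\circ\phi_t-v$ extends holomorphically in $t$ with values in $L^\infty$. So $H_t:H^{1/2}\to H^{-1/2}$ is holomorphic. It is invertible for small $t$, because $H_0=H+1$ is invertible by \eqref{eq:norm}. For real $t$, the eigenvalue equation and the chain rule give
\begin{equation}\label{eq:ode}
\Psi_t=(E+1)H_t^{-1}J_t\Psi_t,\qquad\partial_{t_i}\Psi_t=Y_i(t)\Psi_t,
\end{equation}
where
\[
Y_i(t)=\sum_j\big(D\phi_t(x_j)^{-1}X_i(x_j)\big)\cdot\nabla_j .
\]
The operators $Y_i(t):H^{1/2}\to H^{-1/2}$ are bounded and holomorphic in $t$. The second identity in \eqref{eq:ode} holds in $H^{-1/2}$, as one sees by approximating $\Psi$ with smooth functions. Inserting the first identity into the second, we obtain
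\[
\partial_{t_i}\Psi_t=B_i(t)\Psi_t,\qquad B_i(t)=(E+1)Y_i(t)H_t^{-1}J_t .
\]
The $B_i(t)$ are holomorphic families of \emph{bounded} operators on $H^{-1/2}$. So $s\mapsto\Psi_{st}$ solves a linear ordinary differential equation on $[0,1]$, and its Picard series extends $\Psi_t$ holomorphically to small complex $t$. By the first identity in \eqref{eq:ode}, the extension is holomorphic with values in $H^{1/2}$. This proves the claim.

Now let $a_1,\dots,a_N\in\Omega$ be distinct. Choose $\zeta_j\in C_c^\infty(\Omega)$ with disjoint supports and $\zeta_j=1$ near $a_j$. We use the $3N$ fields $\zeta_je_i$, where $e_1,e_2,e_3$ is the standard basis. On a neighbourhood $O$ of $(a_1,\dots,a_N)$ we have $\Psi_t(x)=\Psi(x+t)$. Cauchy's estimates give $\|\partial^\beta\Psi\|_{L^2(O)}\le C^{|\beta|+1}\beta!$, so $\Psi$ is real analytic in $O$.

For the density we use the three fields $\zeta e_i$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ on a ball $O$. For $x\in O$, a change of variables gives
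\[
|u_1(x+t)|_\cH^2=\int_{\R^{3(N-1)}}|\Psi_t(x,x')|^2J_t\,dx' .
\]
The right-hand side is real analytic in $t$ with values in $L^1(O)$. As before, $|u_1|^2_\cH$ is real analytic in $O$, and the same holds for the other $u_j$.

For the Coulomb potential we take $\Omega=\R^3\setminus\cS$. The set where $\Psi$ is analytic is then the complement of finitely many affine subspaces of codimension three. It is connected and has full measure, which gives the last assertion. \qed

\subsection{Proof of Theorem \ref{t:well}}
Let $q$ be the indicator of $\R^3\setminus B_1$, and let $h_\lambda=T+\lambda q=(T-\lambda\mathbf 1_{B_1})+\lambda$. This operator has domain $H^1(\R^3)$ and essential spectrum $[m+\lambda,\infty)$. Let $E_1(\lambda)\le E_2(\lambda)$ be its first two min-max values on radial functions. They are continuous and nondecreasing in $\lambda$.

Trial functions supported in $B_1$ show that they stay bounded as $\lambda\to\infty$. For $\lambda=2/\pi$, \eqref{eq:kato} gives $h_\lambda\ge\lambda$, and so $E_1+E_2>\lambda$. Hence there is $\lambda>2/\pi$ with
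\[
E_1+E_2=\lambda,\qquad 0<E_1\le E_2<\lambda .
\]
In particular, $E_1$ and $E_2$ are eigenvalues, with real orthonormal radial eigenfunctions $\varphi_1,\varphi_2$. Choose a nontrivial real combination $g=c_1\varphi_1+c_2\varphi_2$ that vanishes on $\partial B_1$. Then $\psi=qg$ belongs to $H^1(\R^3)$. We claim that $\psi=0$.

Using $T\varphi_i=(E_i-\lambda q)\varphi_i$ twice, and $q\psi=\psi$, we find
\[
\la T\varphi_i,T\psi\ra=E_i\la T\varphi_i,\psi\ra-\lambda\la q\varphi_i,T\psi\ra=E_i(E_i-\lambda)\la\varphi_i,\psi\ra-\lambda\la q\varphi_i,T\psi\ra .
\]
The factor $E_i(E_i-\lambda)$ equals $-E_1E_2$ for both values of $i$. Multiplying by $c_i$ and adding, we obtain
\[
\|\nabla\psi\|^2+m^2\|\psi\|^2=\la Tg,T\psi\ra=-E_1E_2\|\psi\|^2-\lambda\la\psi,T\psi\ra .
\]
So $\psi=0$, that is, $g$ vanishes outside $B_1$.

Let $N\ge2$ be the dimension of the spectral subspace of $h_\lambda$ in $L^2(\R^3)$ for the interval $(-\infty,E_2]$. It is finite, because $E_2$ lies below the essential spectrum. For $\alpha=0$, the fermionic ground state is unique and equals the Slater determinant of any orthonormal basis of this subspace. We choose a basis containing $g/\|g\|$. When all $|x_j|>1$, the determinant has a zero row. \qed

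\section{Appendix: The Dirichlet-to-Neumann map of the half-sphere}

\begin{proof}[Proof of Lemma \ref{l:dtn}]
Let $\varphi\in(0,\pi/2]$ be the distance from the pole of $\Sp^3_+$, and let $Y$ be a spherical harmonic of degree $b-1$ on $\Sp^2$. The function $y(\varphi)Y/\sin\varphi$ is annihilated by $1-\Delta_{\Sp^3}-\nu^2$ exactly when
\[
-y''+b(b-1)(\sin\varphi)^{-2}y=\nu^2y .
\]
The solutions regular at the pole are $y_1=\sin\nu\varphi$ and $y_{b+1}=-y_b'+b\cot\varphi\;y_b$. At $\varphi=\pi/2$ we have $y_{b+1}=-y_b'$ and $y_{b+1}'=(\nu^2-b^2)y_b$. Hence $d_b=y_b'(\pi/2)/y_b(\pi/2)$ is determined by
\[
d_1=\nu\cot(\pi\nu/2),\qquad d_b\,d_{b+1}=b^2-\nu^2 .
\]
The function $G(z)=\sqrt2\,\Gamma(\frac{z+1}2)/\Gamma(\frac z2)$ satisfies $G(z)G(z+1)=z$ and $G(z)=\tan(\pi z/2)G(1-z)$. Therefore
\begin{equation}\label{eq:db}
d_b(\nu)=G(b-\nu)G(b+\nu)=\tan\frac{\pi(b-\nu)}2\;G(1-b+\nu)\,G(b+\nu).
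\end{equation}

By Stirling's formula, $|G(z)|$ is comparable to $|z|^{1/2}$ for $\Re z\ge1/4$. Also, $|\tan(\pi z/2)|$ and its reciprocal are at most $C/\operatorname{dist}(\Re z,\mathbb Z)$. For $\tau\le\Re\nu\le\tau+\frac12$, we use the first expression in \eqref{eq:db} when $b\ge k+1$ and the second when $b\le k$. The function $\mu_b$ is holomorphic on $|\Im\xi|\le\frac12$, with modulus comparable to $\mu_b(\Re\xi)$. Since $\operatorname{dist}(\Re\nu,\mathbb Z)$ is at least $\theta$ on the strip and at least $\frac14$ for $\Re\nu=\tau+\frac12$, we obtain (i) and (iii).

To prove (ii) we may assume $\xi\ge0$, by conjugation. Let $\Re z>0$ and $\Im z\ge0$. Iterating $G(z)=\frac z{z+1}G(z+2)$ and using Stirling's formula, we get
\begin{equation}\label{eq:arg}
\arg G(z)=\sum_{n\ge0}(-1)^n\arg(z+n)\in[0,\pi/2),
\end{equation}
since the series alternates and its terms decrease. Let $\nu=\tau+i\xi$. If $b\ge k+1$, then $\arg G(b+\nu)\in[0,\pi/2)$ and $\arg G(b-\nu)\in(-\pi/2,0]$. So $\Re d_b\ge0$.

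If $b\le k$, put $z=1-b+\nu$ and write $d_b=SP$, where
\[
P=G(z)G(z+2b-1),\qquad S=\tan\frac{\pi(b-\nu)}2=\frac{\sin\pi(b-\tau)-i\sinh\pi\xi}{\cos\pi(b-\tau)+\cosh\pi\xi}.
\]
Since $2b-1$ is odd, the tails of the two series \eqref{eq:arg} cancel. Thus
\[
\arg P=\sum_{n=0}^{2b-2}(-1)^n\arg(z+n)\in[0,\pi/2).
\]
Clearly $\Im S\le0$. If $k-b$ is odd, then $\Re S\ge0$. If $k-b$ is even, then $\Re S\ge-\sin\pi\theta$. In both cases
\[
\Re d_b=\Re S\,\Re P-\Im S\,\Im P\ge-\pi\theta|P|\ge-C_0\theta\,\mu_b(\xi).\qedhere
\]
\end{proof}

\end{document}
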